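# Exact Solution of the Nonextensive Maier–Saupe Model for Liquid Crystals with Variable Molecular Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maier–Saupe model of a photoisomerizing nematic is solved within Tsallis thermostatistics for every entropic index $q>0$, without assuming axial symmetry. Both the Tsallis temperature and the physical temperature are treated. We prove that there is exactly one transition, that it is of first order, and that the ordered phase is uniaxial and prolate. Biaxial stationary states exist precisely when $q\le 1/2$, but they are never equilibria. At fixed physical temperature the slope of the phase boundary increases strictly with $q$ from a positive limit, which is found exactly. This gives a necessary and sufficient condition for illumination to destroy the nematic phase, and the time at which it does so. The order parameter at the transition is shown to decrease with $q$ near $q=1$, opposite to the trend reported earlier.

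## I. Introduction

Tsallis thermostatistics [1] assigns to a probability density $p$ the entropy

$$S_q=k\,\frac{\int p^q-1}{1-q},\tag{1}$$

which becomes the Boltzmann–Gibbs entropy as $q\to1$. In its normalized form [2], averages are taken with the escort density

$$\rho=p^q\Big/\int p^q .\tag{2}$$

Two temperatures are in use. The Tsallis temperature is conjugate to $S_q$. The physical temperature of Abe et al. [3], which obeys the zeroth law, is conjugate to the Rényi entropy $k(1-q)^{-1}\ln\int p^q$.

The Maier–Saupe theory (MST) of nematics [4,5] has a first-order transition at $kT/u=0.2202$, where $u$ is the coupling constant. The order parameter there is $0.429$. Barbero and Evangelista [6] extended MST to mixtures of rodlike *trans* isomers and bent *cis* isomers. Kayacan, Büyükkılıç and Demirhan [7] introduced Tsallis statistics into MST through an expansion in $1-q$.

Kayacan [8] combined the two extensions and computed the transition for selected values of $q$. He reported a transition order parameter that rises with $q$ near $q=1$, and a linear phase boundary with a $q$-dependent slope. He also gave an example in which illumination melts the nematic for $q\le0.5$ but not for $q=1$. Uniaxial order is assumed in these works.

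For $q=1$ the problem is understood rigorously. Fatkullin and Slastikov [9] and Liu, Zhang and Zhang [10] proved that all stationary states are uniaxial and classified them. Ball [11] gave a short proof of the symmetry. For power-law entropies, Fetecau, Park and Vaidya [12] and Fetecau and Park [13] determined the equilibria of a related free energy with the *dipolar* potential, for which axial symmetry is automatic. We know of no corresponding result for the Maier–Saupe potential with $q\ne1$.

Here we obtain the phase diagram for all $q>0$. The symmetry argument of [11] extends to $q>1/2$. For $q\le1/2$ its conclusion is false, and we exclude biaxial equilibria by a different argument. A Riccati equation then shows that the transition is unique. Finally we determine the effect of illumination.

## II. The Generalized Theory

As in [6,8], the *cis* isomers form a neutral background and the *trans* fraction $n$ is prescribed. Let $x$ be the unit vector along a *trans* molecule, and let $\int$ denote the average over the unit sphere. The order tensor and its magnitude are

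$$Q=\int\rho\,\frac{3x\otimes x-I}{2},\qquad s=\left(\tfrac23\operatorname{tr}Q^2\right)^{1/2}<1 .\tag{3}$$

The Maier–Saupe energy per *trans* molecule is $-uns^2/2$. Put $m=1/q$ and

$$N=\left(\int\rho^m\right)^{q}=\frac1{\int p^q},\qquad D=\frac{\ln N}{1-q},\qquad \Sigma=\frac{1-N^{-\gamma}}{\gamma(1-q)},\tag{4}$$

where $0\le\gamma\le1$ and $\Sigma=D$ for $\gamma=0$. The quantity $D$ is the Rényi divergence of order $m$ of $\rho$ from the isotropic density $\rho=1$. It is positive unless $\rho=1$, and it increases strictly with $m$ unless $\rho$ is constant on its support [14].

The free energy per *trans* molecule, in units of $un$, is

$$f[\rho]=-\tfrac12s^2+\tau\Sigma,\qquad \tau=\frac{kT}{un}.\tag{5}$$

For $\gamma=1$, $T$ is the Tsallis temperature. This is the free energy of [8] when its partition function is taken to be that of [2]. For $\gamma=0$, $T$ is the physical temperature. Giving the sphere a total measure $\Omega$ would only replace $T$ by $\Omega^{\gamma(1-q)}T$.

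An *equilibrium* is a global minimizer of $f$ among densities with finite $N$. The isotropic state has $f=0$. A state is *prolate* if $Q$ has eigenvalues $s,-s/2,-s/2$, and *biaxial* if the three eigenvalues are distinct.

**Theorem 1.** *For every $q>0$ and $0\le\gamma\le1$ there are numbers $\tau_c>0$ and $0<s_c<1$ with the following properties.*

*(a) For $\tau>\tau_c$ the only equilibrium is isotropic.*

*(b) For $\tau<\tau_c$ the equilibrium is unique up to rotation. It is axially symmetric and prolate. Its order parameter falls continuously and strictly from $1$ to $s_c$ as $\tau$ rises from $0$ to $\tau_c$.*

*(c) At $\tau_c$ exactly these two phases coexist, and the entropy jump is $ks_c^2/2\tau_c$.*

*(d) Biaxial stationary states exist at some temperature if and only if $q\le1/2$. For these $q$ one has $s_c>0.52$.*

The phase boundary is therefore the line $kT/u=\tau_c(q)(1-n_{cis})$. The next result describes its slope.

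**Theorem 2.** *(a) For $\gamma=0$, $\tau_c$ is strictly increasing in $q$. It tends to infinity as $q\to\infty$, and as $q\to0$ it tends to*

$$\tau_{\min}=\max_{0<\xi<1}\frac{\xi^2(1+\xi)^2}{-8\ln(1-\xi)}\approx0.163 .\tag{6}$$

*(b) For $\gamma=1$, $\tau_c>1/5$ for every $q$, and $\tau_c$ is not monotone in $q$.*

*(c) At $q=1$, $ds_c/dq\approx-0.8$ for $\gamma=0$ and $ds_c/dq\approx-1.7$ for $\gamma=1$. The exact expression is Eq. (23).*

For $q=1$, Theorem 1 follows from [9,10]. In its proof we take $q\ne1$ and write

$$\nu=\frac q{1-q},\qquad \epsilon=\frac1\nu,\qquad g(w)=[(1-q)w]_+^{\nu}.$$

Where $g>0$ we have $g'=q[(1-q)w]^{\nu-1}$ and $wg'=\nu g$. On that set $g'$ is strictly increasing if $q>1/2$ and nonincreasing if $q\le1/2$.

### Stationary states and the prolate branch

For $s>0$ write $Q=sb$, and choose axes so that $b$ is diagonal with $b_1\ge b_2\ge b_3$. Let $P_b=x\cdot bx$. Then $\int P_b=0$, $\int P_b^2=1/5$ and $\int\rho P_b=s$.

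Varying (5) makes $\tau N^{-\gamma-m}\rho^{m-1}/(1-q)$ equal to $s(P_b-z)$ on the support of $\rho$, where $z$ is a Lagrange multiplier. Integrating this relation against $\rho$ fixes the constant. The ordered *stationary states* are thus the densities with $Q=sb$ and

$$\rho\propto g(P_b-z),\qquad \tau=(1-q)\,s(s-z)N^\gamma .\tag{7}$$

Here $z<b_1$ if $q<1$, and $z>b_1$ if $q>1$.

Now let $\rho$ be any density with $Q=sb$. Apply Hölder's inequality to $\int\rho\,(1-q)(P_b-z)$, in reversed form if $q>1$. This is a standard device for Rényi entropies [15]. For $z<s$ when $q<1$, and for $z>b_1$ when $q>1$, it gives

$$D[\rho]\ge\frac{\ln[(1-q)(s-z)]}{1-q}-\ln G(b,z),\qquad G=\int[(1-q)(P_b-z)]_+^{1/(1-q)} .\tag{8}$$

Equality holds only for $\rho\propto g(P_b-z)$.

For prolate $b$ we have $P_b=P=(3x_1^2-1)/2$. Along the family $\rho\propto g(P-z)$,

$$\frac{ds}{dz}=-\nu\operatorname{Cov}_\rho\!\left(P,\frac1{P-z}\right)\qquad(z\neq-\tfrac12),$$

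which has the sign of $\nu$. Also $s\to0$ as $|z|\to\infty$. As $z\to1$ the density concentrates at the poles and $s\to1$; for $q>1$ this is because $\nu<-1$.

The family can therefore be labelled by $s\in(0,1)$. We denote its members by $\rho_s$ and regard $z,N,D,\Sigma$ as functions of $s$. They are analytic except at $z=-1/2$. That value occurs only for $q<1$, at $s_0=2q/(3-q)$.

Since (8) is an equality at $z=z(s)$, we have $D'=1/[(1-q)(s-z)]$. Hence

$$\Sigma'(s)=\frac{s}{\theta(s)},\qquad \theta(s)=qYN^\gamma,\qquad Y=\epsilon s(s-z)>0 .\tag{9}$$

Thus $\rho_s$ is stationary at $\tau=\theta(s)$.

We need the two ends of this branch. Expand $\rho_s\propto(1+\epsilon\eta P)^{1/\epsilon}$ in $\eta=-\nu/z$, using $\int P^3=2/35$. This gives $s=\eta/5+(1-\epsilon)\eta^2/35+O(\eta^3)$, so that

$$Y=\tfrac15+\tfrac{1-\epsilon}{7}s+O(s^2),\qquad N=1+O(s^2).\tag{10}$$

At the other end, $\theta\to0$ as $s\to1$. For $q>1$ this follows from $N\le1$ and $s-z\to0$. For $q<1$ the support is a pair of caps of area fraction $\phi\to0$. There $s-z=O(\phi)$ and $\rho_s=O(1/\phi)$, so $N=O(\phi^{q-1})$ and $\theta=O(\phi^q)$.

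### Symmetry for $q>1/2$

Let $y_i=x_i^2$ and $M_{ij}=\int y_iy_j\,g'(P_b-z)$. Following Ball [11], integrate the derivative of $x_ix_jg$ along rotations in the $ij$ plane. For $b_i\ne b_j$ the result is

$$\int(y_i-y_j)\,g=2(b_i-b_j)M_{ij}.\tag{11}$$

This holds for all $q$, because $g(P_b-z)$ is absolutely continuous on each circle of rotation and $g'\ge0$.

The normalized tensors $b$ with ordered entries form an arc from $\operatorname{diag}(\frac12,\frac12,-1)$ to the prolate tensor $\operatorname{diag}(1,-\frac12,-\frac12)$. Its tangent toward the prolate end is $d=\operatorname{diag}(b_2-b_3,\,b_3-b_1,\,b_1-b_2)$. By (11), the derivative of $G$ along $d$ is

$$K=\int P_d\,g=2(b_1-b_2)(b_2-b_3)\int y_2(y_1-y_3)\,g' .\tag{12}$$

Exchanging $x_1$ and $x_3$ lowers $P_b$ wherever $y_1>y_3$. For $q>1/2$ and biaxial $b$, pairing each point with its image therefore gives $K>0$, unless $g$ vanishes identically.

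A stationary state has $\int\rho P_d=\frac23s\operatorname{tr}(db)=0$. So there is no biaxial stationary state for $q>1/2$.

Moreover, for $z=z(s)$ the function $G$ has its strict maximum at the prolate end of the arc. Then (8) gives $D[\rho]\ge D(s)$ for every density of order $s$, with equality only for rotations of $\rho_s$. **For $q>1/2$ it suffices to minimize $f$ over the isotropic state and the states $\rho_s$.**

For $q\le1/2$, fix any biaxial $b$. If $z<b_3$, the same pairing gives $K\le0$. As $z\to b_1$ the density concentrates on the first axis, and $K/\int g\to b_2-b_3>0$. Hence $K=0$ for some $z$.

At this $z$ the order tensor of $\rho\propto g(P_b-z)$ is diagonal, traceless and orthogonal to $d$. It therefore equals $sb$, and $s=\int\rho P_b>\max(0,z)$. This is a biaxial stationary state at the temperature (7).

### Symmetry for $q\le1/2$

We first show that an equilibrium exists. For $\gamma=0$, $f\to\infty$ as $N\to\infty$. For $\gamma>0$, the lower limit of $f$ as $N\to\infty$ is at least $-\frac12+\tau/[\gamma(1-q)]$. The uniform density on two polar caps of area fraction $\phi$ has

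$$f=-\tfrac12+O(\phi)+\tau\,\frac{1-\phi^{\gamma(1-q)}}{\gamma(1-q)},\tag{13}$$

which lies below that value for small $\phi$. Minimizing sequences are thus bounded in $L^m$, and weak compactness gives a minimizer. Since $f$ is differentiable on the nonzero elements of $L^m$, a minimizer with $s>0$ satisfies (7). A minimizer with $s=0$ is isotropic.

Let $\rho$ be an equilibrium with $s>0$. Since $m\ge2$, monotonicity in $m$ and Bessel's inequality give

$$D\ge\ln\int\rho^2\ge\ln(1+5s^2).\tag{14}$$

Let $\tilde\rho$ be any density of order $\tilde s\ge s$, and put $\mu=(s/\tilde s)^2$. Then $f[\rho]\le\min(0,f[\tilde\rho])\le\mu f[\tilde\rho]$, so $\Sigma[\rho]\le\mu\Sigma[\tilde\rho]$. For $q<1$, $\Sigma$ is a concave increasing function of $D$ that vanishes at $0$. It follows that

$$D[\rho]\le(s/\tilde s)^2\,D[\tilde\rho].\tag{15}$$

We use this comparison in four steps.

*Step 1: $s^2>0.28$.* The uniform density on $|x_1|>5/6$ has $\tilde s=55/72$ and $D=\ln6$. If $s\le55/72$, Eqs. (14) and (15) give

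$$\ln(1+5s^2)\le\ln\int\rho^2\le3.08\,s^2 .\tag{16}$$

Since $\ln2.4>3.08\times0.28$, concavity of the logarithm forces $s^2>0.28$. If $s>55/72$ the claim is immediate.

*Step 2: $b_2<0$.* Suppose $b_2\ge0$, and let $Q_3=sb_3>-1/2$. Then $s^2\le\frac43Q_3^2<\frac13$. Step 1 gives $Q_3<-0.458$, so $\int\rho x_3^2=(1+2Q_3)/3<0.028$.

The function $\psi=(1-64x_3^2/9)_+$ has $\int\psi^2=1/5$ and $\int\rho\psi>4/5$. By the Cauchy–Schwarz inequality, $\int\rho^2>3.2$. This contradicts (16), since $\ln3.2>3.08/3$.

*Step 3: $z\ge0$.* We first prove $\ln N\ge1/2$. If $s>49/64$, then $N^2\ge1+5s^2>e$.

Otherwise use $\tilde\rho=32(|x_1|-\frac34)_+$, which has $\tilde s=49/64$, $\max\tilde\rho=8$ and $\int\tilde\rho^2=16/3$. Then $\int\tilde\rho^m\le8^m/12$. With $a=1/[2(1-q)]\le1$, this gives

$$D[\tilde\rho]\le\ln12-2a\ln\tfrac32<2.485-0.81a .$$

If $\ln N<1/2$, then $D<a$. Combining $5s^2\le e^D-1$ with (15) gives

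$$2.93<5\tilde s^2\le D[\tilde\rho]\,\frac{e^D-1}{D}<(2.485-0.81a)\,\frac{e^a-1}{a}.$$

On $0<a\le1$ the logarithmic derivative of the right side is at least $\frac12-0.81/1.675>0$. The right side is therefore at most $1.675(e-1)<2.88$, a contradiction.

Now $f\le0$ and (7) give

$$\tfrac12s^2\ge\tau\Sigma=s(s-z)\frac{N^\gamma-1}{\gamma}\ge s(s-z)\ln N\ge\tfrac12s(s-z).$$

Hence $z\ge0$.

*Step 4: $b_2=b_3$.* Otherwise $b_1>z\ge0>b_2>b_3$. All the $M_{ij}$ are finite, because $z$ is not a critical value of $P_b$. Since $Q=sb$, Eq. (11) gives $M_{12}=M_{13}=M_{23}=M$, where $M=\frac s3\int g$.

Multiply $wg'=\nu g$ by $y_i$, with $w=\sum_j(b_j-z)y_j$, and integrate. Using $\sum_jb_j=0$ we obtain

$$(b_i-z)(M_{ii}-M)=\nu\int y_ig+3zM>0 .$$

Hence $M_{22}<M$ and $M_{33}<M$. But $M_{22}+M_{33}-2M=\int(y_2-y_3)^2g'\ge0$, a contradiction.

**For $q\le1/2$, every ordered equilibrium is a rotation of some $\rho_s$ with $s^2>0.28$.**

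### Shape of the prolate branch

Let $\mathcal I=(0,1)$ for $q>1/2$, and $\mathcal I=(\frac12,1)$ for $q\le1/2$.

**Lemma.** *There is a point $s_*\in[\inf\mathcal I,1)$ such that, on $\mathcal I$, $\theta$ increases strictly for $s<s_*$ and decreases strictly for $s>s_*$.*

*Proof.* Let $h(y)=(1-y)(1+2y)$ and $w=P-z$. Integrating the derivative of $x_1(1-x_1^2)g$ over $0<x_1<1$ gives $3s\int g=\int h(P)g'$. Insert $h(P)=h(z)+(1-4z)w-2w^2$ and use $wg'=\nu g$:

$$3s=h(z)\frac{\int g'}{\int g}+\nu(1-4z)-2\nu(s-z).$$

Differentiating $s-z=\int wg/\int g$ gives $ds/dz=-\nu+(s-z)\int g'/\int g$. Eliminating $\int g'$ yields the Riccati equation

$$h(z)\frac{ds}{dz}=3s(s-z)-\nu h(s)=\nu\,[3Y-h(s)].\tag{17}$$

From now on $h$ without an argument means $h(s)$. By (17), $h-3Y$ has the sign of $-h(z)$. It is positive for $q>1$, and it has the sign of $s_0-s$ for $q<1$.

Put $\kappa=\gamma\epsilon/2$ and $V=Y+\kappa s^2$. Since $(\ln N)'=\epsilon s/Y$, we have $\theta'=qN^\gamma V'$. So $\theta$ and $V$ rise and fall together. Equation (17) gives

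$$sV'=V+(\epsilon+\kappa)s^2+\frac{\epsilon^2s^2h(z)}{h-3Y}.\tag{18}$$

Substituting $z=s-Y/(\epsilon s)$ turns this into $(h-3Y)\,sV'=\Psi$, where

$$\Psi=-5Y^2+[h-\epsilon s(1-s)-6\kappa s^2]\,Y+[\epsilon(1+\epsilon)+2\kappa]\,s^2h .\tag{19}$$

As a function of $s$ and $V$, this is the quartic

$$\Psi(s,V)=V(1-5V)+(1-\epsilon)Vs+c_2s^2+c_3s^3+c_4s^4,\tag{20}$$

with

$$c_2=\epsilon(1+\epsilon)+\kappa-(2-\epsilon-4\kappa)V,\qquad c_3=(1+\epsilon)(\epsilon+\kappa),\qquad c_4=-(\epsilon+\kappa)(2+2\epsilon-\kappa).$$

*Case $q>1$.* Here $-1<\epsilon<0$ and $\kappa\le0$. The analytic function $V$ starts at $1/5$ with positive slope, and tends to $\kappa\le0$ as $s\to1$. By (18), $V'<0$ wherever $V\le0$.

Suppose $V$ has a local minimum, whose value must then be positive. Choose a noncritical level $\lambda\ne1/5$ slightly above it. Then $V$ crosses $\lambda$ downward, upward and downward again. At these crossings $\Psi(\cdot,\lambda)$ takes the signs $-,+,-$.

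- If $\lambda<1/5$, then $\Psi(0,\lambda)>0$, so $\Psi(\cdot,\lambda)$ has at least three positive roots. The coefficients in (20) have signs $+,+,-,-,+$, and Descartes' rule allows only two.
- If $\lambda>1/5$, then $\Psi(0,\lambda)<0$ and there is an earlier upward crossing, so there are at least four positive roots. The signs $-,+,-,-,+$ allow only three.

Thus $V$ has no local minimum in $(0,1)$, which proves this case.

*Case $q<1$.* Here $\epsilon>0$ and $0\le\kappa\le\epsilon/2$. The quadratic (19) has exactly one positive root $Y_+(s)$. Put $V_+=Y_++\kappa s^2$. Then $\Psi_V<0$ at $V_+$, and

$$V'=C(s)\,(V_+-V)(s_0-s),\tag{21}$$

with $C$ smooth and positive for $s\ne s_0$.

We use $h\le9/8$, $s^2h\le4/9$ and $\epsilon(1+\epsilon)+2\kappa<(1+\epsilon)^2$. They give $Y_+\le9/40+0.3(1+\epsilon)$, and therefore $0<V_+<1+\epsilon$.

Next we show that every critical point of $V_+$ in $\mathcal I$ is a strict maximum. At such a point $\Psi_s=0$, and $V_+''$ has the sign of $\Psi_{ss}$. From (20), at $V=V_+$,

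$$s\Psi_{ss}-\Psi_s=(\epsilon-1)V_+-s^2(\epsilon+\kappa)\,[\,8(2+2\epsilon-\kappa)s-3(1+\epsilon)\,].$$

There are three ranges to consider.

- If $\epsilon\ge1$ and $s\ge1/2$, the first term is at most $\epsilon^2-1$. The subtracted term is at least $\frac14(\epsilon+\kappa)(5\epsilon-4\kappa)\ge\epsilon^2$. The expression is negative.
- If $\epsilon<1$ and $s\ge1/4$, the first term is negative and the square bracket is positive. The expression is again negative.
- If $\epsilon<1$ and $s<1/4$, there is no critical point. Indeed $3c_3+4c_4s>0$, so (20) gives $\Psi_s\ge(1-\epsilon)(1-4s)V_++2\epsilon s(1+\epsilon-V_+)>0$.

So on $\mathcal I$, $V_+'$ has the sign of $s_1-s$ for some $s_1$, possibly an endpoint.

At a critical point $s\ne s_0$ of $V$, Eq. (21) gives $V''=CV_+'(s_0-s)$. Critical points of $\theta$ strictly between $s_0$ and $s_1$ are therefore strict maxima, and there is at most one of them. Those on either side of that interval would be strict minima.

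None lies on the right, because $\theta>0$ and $\theta\to0$ would force a later maximum. None lies on the left either. For $q>1/2$ this is because $\theta$ starts with positive slope, by (10). For $q\le1/2$ the left part of $\mathcal I$ is empty, since $s_0\le2/5$.

Hence $\theta$ increases on the left part, decreases on the right part, and has no local minimum between them. ∎

### The transition

Define $\tau_c$ as the supremum of $s^2/2\Sigma$ over all non-isotropic densities. Let $J(s)=s^2/2\Sigma(s)$ be this ratio on the prolate branch. By (9), $J(s)$ is the average of $\theta$ over $(0,s)$ with weight $d\Sigma$, and $J'=(\theta-J)\Sigma'/\Sigma$.

The supremum is attained on the prolate branch at an interior point $s_c\in\mathcal I$:

- For $q>1/2$ we have $\tau_c=\sup J$. By (10), $J(0^+)=q/5$ and $J>q/5$ for small $s>0$.
- For $q\le1/2$, $\tau_c$ is finite by (14). For every $\tau<\tau_c$ the equilibrium is ordered, with $J(s)>\tau$ and $s^2>0.28$. So $\tau_c$ is the supremum of $J$ over $s^2\ge0.28$.
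- In both cases $J$ decreases wherever it exceeds $\theta$, and $\theta\to0$ as $s\to1$. A maximizing sequence can therefore be kept away from $s=1$.

For $\tau>\tau_c$, every non-isotropic density has $f>0$. At $\tau=\tau_c$, both the isotropic state and $\rho_{s_c}$ attain the minimum $f=0$. For $\tau<\tau_c$ the minimum is negative.

On the prolate branch, $df/ds=s(\tau/\theta-1)$, which is positive near $s=1$. By the Lemma, $f$ has at most one local minimum in $\mathcal I$, namely the root of $\theta(s)=\tau$ with $s>s_*$. Thus $\theta(s_c)=\tau_c$, and for $\tau<\tau_c$ the equilibrium is the unique root in $(s_c,1)$. The entropy jump is $k\Sigma(s_c)=ks_c^2/2\tau_c$. This completes the proof of Theorem 1. ∎

Since $[\Sigma(J-\theta)]'=-\Sigma\theta'$, the difference $J-\theta$ changes sign exactly once on $(s_*,1)$, from negative to positive. Thus $s_c$ is the unique root in that interval of $J=\theta$, that is, of

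$$\frac{N^\gamma-1}{\gamma}=\frac{s}{2(s-z)},\tag{22}$$

where the left side means $\ln N$ for $\gamma=0$.

### Dependence on the entropic index

We now prove Theorem 2.

*(a)* Take the ordered state at the transition for some $q$. It is not constant on its support, so increasing $q$ lowers its $D$ strictly and leaves its $s$ unchanged. Hence $\tau_c$ is strictly increasing. The bound $\tau_c>q/5$ for $q>1/2$ gives the limit at infinity.

The uniform density on $|x_1|>\xi$ has $s=\xi(1+\xi)/2$ and $D=-\ln(1-\xi)$ for every $q$. So $\tau_c\ge\tau_{\min}$.

Conversely, for $q\le1/2$ the ordered state at the transition has $z\ge0$. It is supported on $|x_1|\ge\xi$ with $\xi\ge1/\sqrt3$, and Jensen's inequality gives $D\ge-\ln(1-\xi)$. Let $q\to0$ along a sequence for which $\xi$ converges. Its limit is not $1$, since that would give $\tau_c\to0$. As $\nu\to0$, the state tends to the uniform density on the limiting caps. Hence $\lim\tau_c\le\tau_{\min}$.

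*(b)* Equation (13) holds for all $q<1$ and shows that $\tau_c>(1-q)/2$. Together with $\tau_c>q/5$, this proves the bound for $q\le3/5$ and $q\ge1$. Since $\tau_c(1)=0.2202$, these two bounds also show that $\tau_c$ is not monotone.

For $3/5\le q<1$ take $\rho=7x_1^6$. It has $s=2/3$ and $1/N=W(q)=(1+6/q)^q/7$. On this interval

$$(\ln W)'=\ln\!\left(1+\frac6q\right)-\frac6{q+6}\ge0.97-\ln q\ge\frac{0.91}{\sqrt q},\qquad -(\ln W)''=\frac{36}{q(q+6)^2}\le\frac{0.91^2}{q}.$$

So $W$ is convex, and $\Sigma=(1-W)/(1-q)\le W'(1)=\ln7-6/7<10/9$. Therefore $\tau_c\ge2/(9\Sigma)>1/5$.

*(c)* Near $\epsilon=0$ the family $(1+\epsilon\eta P)^{1/\epsilon}$ is analytic in both parameters. At $q=1$ put $\beta=D'=s/\theta$ and $v=\operatorname{Var}_\rho P=1/\beta'$. Because $\rho_s$ minimizes $D$ at fixed $s$, the change of $\rho_s$ does not contribute at first order in $\epsilon$. Hence

$$\Sigma=D+\tfrac\epsilon2(\beta^2v-\gamma D^2)+O(\epsilon^2),$$

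where $D$, $\beta$ and $v$ are evaluated at $q=1$.

The integration by parts used in the Lemma gives $2v=h-3\theta$. With $\delta=5\theta-h$, Eq. (19) at $\epsilon=0$ gives $s\theta'=-\theta\delta/2v$.

The transition condition is $E=s\Sigma'-2\Sigma=0$. At its root for $\epsilon=0$ we have $2D=s\beta$, and

$$E_s=\frac{\beta\delta}{2v},\qquad E_\epsilon=\frac{\beta^2}{4}\left[2\delta-s(4s-1)+\frac{3\theta\delta}{2v}-\gamma s^2\right].$$

Since $\delta>0$ there, the root continues analytically in $\epsilon$ and stays on the decreasing part of $\theta$. It is therefore $s_c$. With $d\epsilon/dq=-1$,

$$\left.\frac{ds_c}{dq}\right|_{q=1}=-\frac{s}{4\theta\delta}\Big\{2v\,[\,s(4s-1)+\gamma s^2-2\delta\,]-3\theta\delta\Big\}.\tag{23}$$

The MST values $s=0.429$ and $\theta=0.2202$ [5] give $\delta\approx0.040$ and $2v\approx0.400$. The derivative is then about $-0.8-0.9\gamma$. ∎

The table in [8] has a slope of about $+3.6$ at $q=1$. That trend is not the one obtained by minimizing (5), with either temperature or any normalization of the angular measure. The numerical procedure is not described in [8], so we cannot locate the source of the difference.

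## III. Order Parameter vs. Exposure Time

We adopt the isomerization kinetics of [8],

$$n(t)=n_0\,[\,c+(1-c)\exp_q(-t/t_0)\,],\qquad 0<c<1 .\tag{24}$$

Here $\exp_q y=[1+(1-q)y]_+^{1/(1-q)}$, with inverse $\ln_q$. As in that work, the orientations are assumed to be in equilibrium at each instant. Put $n_c=kT/[u\tau_c(q)]$, and suppose that the sample is initially nematic, so that $n_0>n_c$.

**Theorem 3.** *If $cn_0>n_c$, the sample stays nematic at all times. If $cn_0<n_c$, it melts exactly once, at*

$$t_m=-t_0\ln_q\frac{n_c-cn_0}{(1-c)n_0},\tag{25}$$

*when its order parameter jumps from $s_c$ to $0$. For $\gamma=0$, the nematic survives for every $q>0$ if and only if $kT\le\tau_{\min}ucn_0$. For $\gamma=1$, it survives for every $q>0$ whenever $kT\le ucn_0/5$.*

*Proof.* The concentration (24) decreases monotonically from $n_0$ to $cn_0$. By Theorem 1, the isotropic state is the only equilibrium for $n<n_c$, and the nematic is the only one for $n>n_c$. Solving $n(t)=n_c$ gives (25). The last two statements follow from Theorem 2. ∎

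In the nematic regime, $s(t)$ is the root of $\theta(s)=kT/[un(t)]$ in $(s_c,1)$. For $q=1/2$ this equation is algebraic. Writing $\rho_s\propto(x_1^2-\xi^2)_+$ and integrating, we find

$$s=\frac{2+4\xi+6\xi^2+3\xi^3}{5(1+2\xi)},\qquad s-z=\frac{3(1-\xi)(3+9\xi+8\xi^2)}{10(1+2\xi)},\qquad N^2=\frac{3(3+9\xi+8\xi^2)}{5(1-\xi)(1+2\xi)^2}.\tag{26}$$

The Table lists values of these expressions for $\gamma=0$, where $\theta=s(s-z)/2$ and $J=s^2/(2\ln N^2)$.

| $\xi$ | $s$ | $\theta$ | $J$ |
|---|---|---|---|
| $2/3$ | 0.70476 | 0.18961 | 0.17448 |
| $0.70$ | 0.73075 | 0.18113 | 0.17520 |
| $0.72$ | 0.74673 | 0.17516 | 0.17533 |

*Table. The prolate branch for $q=1/2$ and $\gamma=0$, evaluated from Eq. (26).*

The first two rows show that $\theta$ is already decreasing at $\xi=0.70$. The sign of $J-\theta$ changes between the last two rows. Hence $0.73<s_c<0.75$ and $0.175<\tau_c(1/2)<0.1812$.

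We can now treat, for all $q$, the example $kT/u=0.1$, $c=0.55$ of [8]. That paper does not state its value of $n_0$, and we take $n_0=1$. After long exposure, $\tau$ tends to $2/11=0.18181\ldots$

*Physical temperature.* The Table gives $\tau_c(1/2)<2/11$. For $q=2/3$, the trial density $\rho\propto(|x_1|-\frac35)_+^2$ has $s=0.724$ and $D=\ln(135/32)$. This gives $\tau_c(2/3)>0.1820>2/11$.

By Theorem 2(a) there is a single threshold $q_0$, with $1/2\le q_0\le2/3$. Illumination melts the sample for every $q<q_0$ and for no $q>q_0$. This accounts for the melting at $q\le0.5$ reported in [8].

*Tsallis temperature.* With the normalized angular measure, $\tau_c>1/5>2/11$. The sample then melts for no value of $q$.

## IV. Summing up

The nonextensive Maier–Saupe model has the same qualitative phase diagram for every $q>0$. There is one first-order transition, from the isotropic liquid to a prolate nematic, and it is located by Eq. (22). Nonextensivity produces no tricritical point and no biaxial, oblate or second nematic equilibrium phase. The classical theorem that all stationary states are uniaxial extends exactly to $q>1/2$.

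The results also restrict the use of $q$ as a fitting parameter. Close to $q=1$, lowering $s_c$ below the MST value requires $q>1$. Every $q\le1/2$ gives $s_c>0.52$, above the experimental range $0.25$–$0.5$ quoted in [8]. Whether a given $q$ permits photoinduced melting can depend on the definition of temperature, so a fit must specify that definition.

All statements concern the mean-field free energy (5) with a prescribed isomer fraction. Demixing and metastability during illumination are not included. We have not determined the shape of $s_c(q)$ over the whole range of $q$.

## References

[1] C. Tsallis, J. Stat. Phys. 52 (1988) 479.

[2] C. Tsallis, R.S. Mendes, A.R. Plastino, Physica A 261 (1998) 534.

[3] S. Abe, S. Martínez, F. Pennini, A. Plastino, Phys. Lett. A 281 (2001) 126.

[4] W. Maier, A. Saupe, Z. Naturforsch. A 14 (1959) 882.

[5] E.B. Priestley, P.J. Wojtowicz, P. Sheng, Introduction to Liquid Crystals (Plenum Press, New York, 1976).

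[6] G. Barbero, L.R. Evangelista, Phys. Rev. E 61 (2000) 2749.

[7] O. Kayacan, F. Büyükkılıç, D. Demirhan, Physica A 301 (2001) 255.

[8] O. Kayacan, arXiv:cond-mat/0504539 (2005).

[9] I. Fatkullin, V. Slastikov, Nonlinearity 18 (2005) 2565.

[10] H. Liu, H. Zhang, P. Zhang, Commun. Math. Sci. 3 (2005) 201.

[11] J.M. Ball, arXiv:2008.04009 (2020).

[12] R.C. Fetecau, H. Park, V. Vaidya, Nonlinearity 39 (2026) 055011.

[13] R.C. Fetecau, H. Park, arXiv:2512.18358 (2025); arXiv:2608.26415 (2026).

[14] T. van Erven, P. Harremoës, IEEE Trans. Inf. Theory 60 (2014) 3797.

[15] E. Lutwak, D. Yang, G. Zhang, IEEE Trans. Inf. Theory 51 (2005) 473.
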